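\documentclass[aps,prd,12pt,notitlepage]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\cL}{{\cal L}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}
\title{Algebraic twin conditions for vortices and cosmic strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two field theories are twins if they have a topological defect and its energy density in common. For kinks, Adam and Queiruga reduced this property to two algebraic conditions by means of the first order equation. Twins of vortices have so far been built from first order equations, too, although the Abelian Higgs model has such equations only at critical coupling. Here we derive algebraic twin conditions for the Abelian Higgs model with an arbitrary analytic potential and a massive Higgs field. We prove that they are necessary and sufficient among all gauge and Lorentz invariant Lagrangians which are analytic in the fields and their first derivatives. Away from critical coupling there are infinitely many twins, which we determine explicitly, but none of them has the usual K field form. At critical coupling, a theory which shares one vortex must share all multi-vortex solutions. Necessity follows from a proof that a non-critical vortex obeys no analytic first order equation at all. We obtain the same classification for the global string of the quartic model, which answers a question of Andrews, Lewandowski, Trodden and Wesley, and we show that the twins remain twins when gravity is included.
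\end{abstract}

\maketitle

\section{Introduction}

A phase transition which leaves a topologically nontrivial vacuum manifold may produce defects, and the cosmological role of these defects depends mainly on how they distribute field and energy in space \cite{Vil}. The vortices of a broken $U(1)$ symmetry, or cosmic strings, are among the most studied examples \cite{NO}. If the underlying theory is an effective one, its kinetic terms need not be quadratic. Such K field theories have been applied to inflation \cite{k-infl}, and they have walls and strings of their own, which usually differ from the standard ones \cite{babichev}.

Andrews, Lewandowski, Trodden and Wesley \cite{trodden} discovered that a K field theory may nevertheless reproduce both the profile and the energy density of a standard domain wall. They also searched numerically for such twins of the global string, found none, and left the existence of twins in codimension greater than one as an open question. The first order formalism was applied to twins in \cite{bazeia1}. Adam and Queiruga \cite{AQ} then showed that $\cL(X,\phi)$, with $X=\frac12\pa_\mu\phi\pa^\mu\phi$, is a twin of $X-V(\phi)$ exactly when
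\be \label{AQ}
\cL|_{X=-V}=-2V , \qquad \cL_{,X}|_{X=-V}=1 .
\ee
The kink solution does not appear in these conditions, so twins can be written down at will. Later work produced twins with equal fluctuation spectra \cite{spectra} and twins with several scalar fields \cite{multi}. For gauge theories, Bazeia, da Hora and Menezes \cite{BHM} found models sharing the self-dual vortices and their total energy. Closest to the present paper, Bazeia, Marques and Menezes \cite{BMM} used a first order framework to construct twins of kinks, vortices and monopoles with equal energy densities and with equal stability properties up to a given order. It is also known that certain supersymmetric higher derivative terms leave the self-dual vortices unchanged \cite{NS}.

All these constructions start from a first order equation. To our knowledge, no analogue of (\ref{AQ}) is available for vortices away from critical coupling, and no classification of twin vortices is available at any coupling. The difficulty is that a vortex traces out only a curve in the space of fields and first derivatives, and this curve is not known in closed form.

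The purpose of this paper is to remove the need for a first order equation. We show that an analytic function which vanishes on the curve of a vortex must vanish on a much larger, explicitly known algebraic set. This leads to necessary and sufficient algebraic twin conditions for every coupling, every winding number and every analytic potential with a massive Higgs field.

The paper is organized as follows. In Section II we derive the twin conditions for the Abelian Higgs model, solve them, and discuss examples and the null energy condition (NEC). The derivation uses one statement about the vortex profile, which is proved in Section III. Section IV treats global strings and Section V self-gravitating strings. Section VI contains a discussion.

\section{Twin-like models}

\subsection{Generalized Abelian Higgs models and vortices}

We work in 3+1 dimensions with signature $(+,-,-,-)$ and $D_\mu=\pa_\mu-iA_\mu$. The standard theory is
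\be
\cL_s=X+Y-V(|\phi|), \qquad X=\frac12\overline{D_\mu\phi}D^\mu\phi , \qquad Y=-\frac14F_{\mu\nu}F^{\mu\nu}.
\ee
Here $V(f)$ is an even, real analytic function with $V(1)=V'(1)=0$ and $V''(1)=m^2>0$. The vector boson has mass one and the Higgs boson has mass $m$. Critical coupling corresponds to the potential
\be
V_c(f)=\frac18(1-f^2)^2 .
\ee
By a vortex we mean a smooth solution $\phi=f(r)e^{in\theta}$, $A=(n-a(r))d\theta$ with $n\ge1$, $0<f<1$ for $r>0$, and $f\to1$, $a\to0$ at infinity. It obeys $f(0)=0$, $a(0)=n$ and
\be \label{NOeq}
\nabla^2f=\frac{a^2f}{r^2}+V'(f), \qquad a''-\frac{a'}{r}=f^2a ,
\ee
and its magnetic field is $B=F_{12}=-a'/r$. For the quartic potentials $m^2V_c$, vortices exist for all $n$ and $m$ \cite{exist}.

We call a configuration planar if it depends only on $x^1,x^2$ and has $A_0=A_3=0$. Its planar data at a point are
\be
(\phi,D_1\phi,D_2\phi,B)\in\C^3\times\mathbb{R}.
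\ee
A Lagrangian $\cL(\phi,D_\mu\phi,F_{\mu\nu})$ is called admissible if it is gauge and Lorentz invariant, smooth near the planar data, and real analytic as a function of these data. All invariant polynomials are admissible, and so are the usual Dirac--Born--Infeld (DBI) terms.

Planar data are invariant under boosts along $x^3$. Therefore the derivatives of $\cL$ with respect to $D_0\phi$, $D_3\phi$, $F_{0i}$ and $F_{3i}$ ($i=1,2$) vanish on them. The derivative with respect to $F_{03}$ enters the field equations only under $\pa_0$ or $\pa_3$. Hence the field equations for planar configurations are just those of the planar action, and the energy density is ${\cal E}=-\cL$. We say that $\cL$ is a twin of $\cL_s$ for a given vortex if the vortex solves the field equations of $\cL$ with the same ${\cal E}$. In terms of
\be
\Lambda=\cL-\cL_s ,
\ee
this means that $\Lambda$ and its Euler--Lagrange expressions vanish on the vortex.

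\subsection{Twin or doppelg\"anger vortices}

Let $j_\mu=\im(\bar\phi D_\mu\phi)$ be the current, and consider the invariant
\be
Z=j^\mu\pa_\mu|\phi|^2=\im\left(\bar\phi^{\,2}D_\mu\phi D^\mu\phi\right).
\ee
It vanishes on every vortex, because the current is azimuthal and the gradient of $|\phi|$ is radial. In the space of planar data we define
\be
\Sigma_0=\{Z=0\}, \qquad
\Sigma_\pm=\left\{D_1\phi\pm iD_2\phi=0,\ \ B=\pm\tfrac12(1-|\phi|^2)\right\},
\ee
and we put
\be
\Sigma=\Sigma_0 \quad\mbox{if } V\neq V_c , \qquad\qquad \Sigma=\Sigma_+\cup\Sigma_- \quad\mbox{if } V=V_c .
\ee
For $V=V_c$ all finite energy planar solutions, including the multi-vortices with arbitrary positions, obey the Bogomolny equations and so have their data in $\Sigma_\pm$ \cite{Taubes}. Our main result is the following.

{\em Fix any one vortex of $\cL_s$. An admissible Lagrangian $\cL$ is a twin of $\cL_s$ for this vortex if and only if}
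\be \label{twin}
\cL|_\Sigma=\cL_s|_\Sigma , \qquad d\cL|_\Sigma=d\cL_s|_\Sigma ,
\ee
{\em where $d\cL$ comprises the first derivatives with respect to all the planar data.}

Like (\ref{AQ}), these conditions do not involve the solution. Their sufficiency is immediate, since the Euler--Lagrange expressions of $\Lambda$ are linear in its first derivatives and their gradients. In fact, (\ref{twin}) implies that every planar solution with data in $\Sigma$ is shared, together with its whole energy-momentum tensor.

For necessity we use the following statement, which is proved in Section III.

{\em (I) Let $\Phi$ be a smooth function of four variables such that $\Phi(f-1,f',a/r,B)=0$ along a vortex for all large $r$. If $V\ne V_c$, then the Taylor series of $\Phi$ at the origin vanishes. The same holds for every $V$ if $\Phi$ depends only on its last two arguments.}

Assume first that $V\neq V_c$, and let $\pi(f,p,s,B)=(f,p,is,B)$ for real $f,p,s,B$. Every point of $\Sigma_0$ can be brought to this form by a gauge transformation and a rotation. Indeed, we can choose the gauge so that $\phi$ and $(D_1\phi)^2+(D_2\phi)^2$ are both real, and then the real and imaginary parts of $D_i\phi$ are orthogonal vectors. At $\theta=0$ the vortex has the data $\pi(f,f',af/r,B)$. The function $\Lambda\circ\pi$ is analytic on $\mathbb{R}^4$ and vanishes along the vortex. By (I) it vanishes identically, so $\Lambda=0$ on $\Sigma_0$.

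For $r>0$ we have $dZ\ne0$ on the vortex, because $af^3/r\neq0$. Consequently $d\Lambda=\alpha(r)\,dZ$ there, for some function $\alpha$. The variation $\delta\phi=i\chi(r)\phi$, $\delta A=0$ gives $\delta Z=-2f^3f'\chi'$, so the field equations of $\Lambda$ imply
\be
r f\cdot\alpha f^2f'={\rm const}.
\ee
At $\theta=0$, the factor $\alpha f^2f'$ equals $-\frac12\pa\Lambda/\pa(\im D_1\phi)$, which stays bounded as $r\to0$. The constant is therefore zero. Since $f'$ has only isolated zeros, $\alpha=0$. Thus every first derivative of $\Lambda$ vanishes along the vortex. Applying (I) to each of them, composed with $\pi$, we get $d\Lambda=0$ on $\Sigma_0$.

Now let $V=V_c$. Up to gauge transformations and rotations, $\Sigma_+$ consists of the points $\pi(f,p,p,\frac12(1-f^2))$. Near $(f,p)=(1,0)$ the functions $p/f$ and $\frac12(1-f^2)$ are analytic coordinates, and on the vortex they equal $a/r$ and $B$. The second part of (I) gives $\Lambda=0$ on $\Sigma_+$. Along the vortex we therefore have
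\be
d\Lambda=\re\left[\bar\alpha\,d(D_1\phi+iD_2\phi)\right]+\beta\,d\left[B-\tfrac12(1-|\phi|^2)\right],
\ee
where $\alpha$ is smooth and complex, and $\beta=\pa\Lambda/\pa B$ is smooth, radial and bounded. Varying $\phi$ and $A_i$ yields
\be
(D_1-iD_2)\alpha=\beta\phi , \qquad (\pa_1+i\pa_2)\beta=\alpha\bar\phi .
\ee
These are the adjoint linearized Bogomolny equations, familiar from the counting of zero modes \cite{Weinberg}. With $(D_1+iD_2)\phi=0$ they give $\nabla^2\beta=f^2\beta$. A nonzero regular radial solution of this equation is unbounded, because $r|\beta'|$ increases. Hence $\beta=0$ and $\alpha=0$. By (I) again, $d\Lambda=0$ on $\Sigma_+$. A rotation by $180^\circ$ about the $x^1$ axis maps $\Sigma_+$ to $\Sigma_-$, which completes the derivation of (\ref{twin}).

\subsection{Examples of twin models}

For $V\ne V_c$ the conditions (\ref{twin}) can be solved completely. {\em An admissible $\cL$ is a twin if and only if, on planar data,}
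\be \label{general}
\cL=\cL_s+Z^2G
\ee
{\em with an analytic, invariant function $G$.}

To see this, write $Z=-\im(w_1^2w_2w_3)$ with $w_1=\bar\phi$ and $w_{2,3}=D_1\phi\pm iD_2\phi$. Where no $w_i$ vanishes, $dZ\ne0$ and $Z$ is a local coordinate. Such points are dense in $\Sigma_0$. At any other point we absorb the nonvanishing factors into a vanishing one, so that $Z$ becomes the imaginary part of a monomial in local coordinates. This homogeneous polynomial is either $2\,\re w_1\,\im w_1$, or it is linear in one complex variable with coprime coefficients and hence irreducible. Each irreducible factor changes sign, and so it divides every polynomial which vanishes on its real zero set \cite{BCR}. Applying this to the homogeneous parts of the Taylor series of $\Lambda$, we find $\Lambda=Z\Lambda_1$ with analytic $\Lambda_1$. The condition $d\Lambda=0$ gives $\Lambda_1=0$ on $\Sigma_0$, and a second division proves (\ref{general}). The converse is clear.

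The simplest twin is the polynomial theory
\be \label{simple}
\cL=\cL_s+g_0\left(j^\mu\pa_\mu|\phi|^2\right)^2
\ee
with a constant $g_0$. It shares all vortices of $\cL_s$, for any $V$ and $n$. Its static energy density differs from the standard one wherever $Z\neq0$.

The polynomial (\ref{simple}) need not obey the NEC, but this is easily repaired. Consider
\be
\cL=\cL_s+\frac{P_k(Z)}{1+|\phi|^2}, \qquad P_k(Z)=\frac12\int_0^Z\frac{\tau^k\,d\tau}{1+\tau^{2k}}, \qquad k=1,2,\ldots
\ee
For a null vector $l^\mu$, the scalar field contributes
\be
|l\cdot D\phi|^2+\frac{2P_k'(Z)}{1+|\phi|^2}\,\im\left[\bar\phi^{\,2}(l\cdot D\phi)^2\right]
\ee
to $l^\mu l^\nu T_{\mu\nu}$. This is nonnegative because $|P_k'|\le\frac14$, and the Maxwell contribution is nonnegative as well. So the NEC holds for all configurations. Further, $P_k=O(Z^{k+1})$, and the action of arbitrary time dependent fluctuations about a vortex agrees with the standard one through order $k$. For $k\ge2$ these twins have the standard fluctuation spectrum.

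Next, consider the usual K field form $\cL(|\phi|^2,X,Y)$, analytic in its arguments. On $\Sigma_0$ the invariants $X=-\frac12(p^2+s^2)$ and $Y=-\frac12B^2$ take all nonpositive values, independently of each other and of $|\phi|$. {\em For $V\ne V_c$, the only twin of this form is therefore $\cL_s$ itself.} If $\cL(|\phi|^2,X,Y)$ is merely smooth, (I) still shows that all its Taylor coefficients at the vacuum are the standard ones.

For $V=V_c$, on the other hand, $\Sigma_\pm$ projects onto the surface $Y=-V_c$, $X\le 0$, and (\ref{twin}) becomes
\be
\cL|_{Y=-V_c}=X-2V_c , \qquad \cL_{,Y}|_{Y=-V_c}=1 ,
\ee
in close analogy with (\ref{AQ}). More general twins at critical coupling are
\be
\cL=\cL_s+(Y+V_c)^2G_1+|D_\mu\phi D^\mu\phi|^2G_2+Z^2G_3
\ee
with arbitrary admissible $G_i$. The $G_1$ term is of the K field type studied in \cite{BMM}, and the $G_2$ term occurs in the supersymmetric models of \cite{NS}. What is new at critical coupling is the necessity of (\ref{twin}): {\em an admissible theory which shares a single rotationally symmetric vortex shares all multi-vortices and multi-antivortices, with their energy-momentum tensors.}

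\section{Absence of first order equations}

In this section we prove (I). We show that the leading asymptotic terms of four suitable variables are algebraically independent, so that no power series in them can vanish. Studying a nonlinear system through the Galois theory of its variational equations is an idea from the theory of non-integrability \cite{MR}.

\subsection{Asymptotics of the vortex}

With $\Theta=r\,d/dr$, $g=f-1$, $y=B$ and $z=-a$, Eqs. (\ref{NOeq}) read
\be \label{system}
\Theta y=f^2z , \qquad \Theta z=r^2y , \qquad \Theta^2g=z^2f+r^2V'(f).
\ee
Let $E(\gamma)$ be the class of functions which are $O(e^{-(\gamma-\epsilon)r})$ for every $\epsilon>0$, and let $E(\gamma+)$ be the union of the $E(\gamma')$ with $\gamma'>\gamma$. Variation of constants with the Bessel functions $I_0,K_0$ gives the following rule.

(V) Let $u$ be bounded and $(\Theta^2-\lambda^2r^2)u\in E(\gamma)$, with $\lambda,\gamma>0$. If $\gamma\le\lambda$, then $u,\Theta u\in E(\gamma)$. If $\gamma>\lambda$, the same holds for $u-CK_0(\lambda r)$ with a suitable constant $C$.

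By the maximum principle $a>0$. The function $h=1-f>0$ obeys
\be \label{heq}
\nabla^2h-M(r)^2h=-a^2f/r^2 , \qquad M^2=V'(f)/(f-1)\to m^2 .
\ee
Comparison with exponentials gives $a\in E(1)$ and $h\in E(\min(m,2))$, and the equations give the same decay for the derivatives. Then $(\Theta^2-r^2)y\in E(1+)$, so that
\be
y-qK_0(r)\in E(1+), \qquad z-q\,\Theta K_0(r)\in E(1+).
\ee
Here $q>0$, since $a$ is a positive supersolution of $a''-a'/r=a$ and is thus bounded below by a positive multiple of $rK_1(r)$. For $m<2$ we get in the same way
\be \label{qH}
h-q_HK_0(mr)\in E(m+), \qquad q_H>0 .
\ee
Positivity holds because $h$ is a positive supersolution of the homogeneous part of (\ref{heq}), which has a solution asymptotic to $K_0(mr)$. For $m\ge2$ the source $a^2$ competes with or dominates this term \cite{Periv}.

We say that a function has a tail of rate $\gamma$ if it has an asymptotic expansion of the form $e^{-\gamma r}$ times a formal Laurent series in $r^{-1/2}$. Tails can be multiplied and differentiated formally, and they generate a differential field whose constants are $\C$.

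For some values of $m$ we first have to subtract from $g$ a function $\Gamma(r,y,z)$ with $\Gamma(r,0,0)=0$. It will be either a polynomial or an analytic function of $y$ alone. Define
\be \label{Sdef}
\Theta_\Gamma=r\pa_r+(1+\Gamma)^2z\pa_y+r^2y\pa_z , \qquad
S=z^2(1+\Gamma)+r^2V'(1+\Gamma)-\Theta_\Gamma^2\Gamma .
\ee
Along the vortex, let $u=g-\Gamma$. On functions of $r,y,z$ we have $\Theta=\Theta_\Gamma+u(f+1+\Gamma)z\pa_y$, so (\ref{system}) implies
\be \label{ueq}
(\Theta^2-m^2r^2)u=S+b_1u+b_2\Theta u , \qquad b_1,b_2\in E(0+).
\ee
Suppose that the expansion of $S$ in $y,z$ starts with a homogeneous polynomial $S_k$ of degree $k\neq m$. We apply (V) repeatedly. Each step improves the decay rate of the last two terms of (\ref{ueq}) by a fixed amount. If $k<m$, we arrive at $u\in E(k)$. If $k>m$, we arrive at $u-CK_0(mr)\in E(m+)$, and for $C=0$ we continue to $u\in E(k)$. Hence one of two cases occurs:

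(a) $u$ has a tail $H$ of rate $m$, which is a nonzero multiple of the tail of $K_0(mr)$;

(b) $u$ has a tail $H$ of rate $k$, which obeys
\be \label{Heq}
(\Theta^2-m^2r^2)H=S_k(r,y,z)
\ee
with $y,z$ replaced by their tails.

In case (b), the series $H$ is determined recursively because $k\ne m$. Variation of constants, applied to the difference between $u$ and a truncation of $H$, shows that it is asymptotic to $u$. In both cases $\Theta u$ has the tail $\Theta H$.

{\em Statement (I) follows if, for some $\Gamma$, the tails of $u,\Theta u,y,z$ are algebraically independent over $\C(r)$.} Indeed, by (\ref{system}) the passage from $(f-1,f',a/r,B)$ to $(u,\Theta u,y,z)$ is an invertible, triangular change of variables, whose Taylor coefficients are Laurent polynomials in $r$. A nonzero Taylor series of $\Phi$ thus becomes a nonzero series in the new variables. Give each variable its rate as a weight, and let $P$ be the part of lowest weight $\omega$. It is a polynomial. By Taylor's theorem, $\Phi-P\in E(\omega+)$ along the vortex. But $P$ has a nonzero tail of rate $\omega$, so $\Phi$ cannot vanish there. For the second part of (I), the same argument requires only the independence of the tails of $y$ and $z$.

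\subsection{Algebraic preliminaries}

We use a classical result on Bessel functions \cite{Kolchin}. The differential Galois group of $\Theta^2w=\lambda^2r^2w$ over $\C(r)$ is $SL(2,\C)$ for every $\lambda>0$, and the group of two such equations with different $\lambda$ is $SL(2,\C)\times SL(2,\C)$. (By Goursat's lemma, the only alternative to the product is that the two symmetric squares are isomorphic, and their exponentials $e^{\pm2\lambda r}$ exclude this.) Consequently the Riccati equation
\be \label{Ric}
\Theta\rho+\rho^2=\lambda^2r^2
\ee
has no solution algebraic over $\C(r)$. For $\lambda\ne1$, it has no solution algebraic over the field $\C(r)(K_0(r),\Theta K_0(r))$ either.

Let $\mathbb{F}\supset\C(r)$ be a differential field over which (\ref{Ric}) has no algebraic solution, and let $S\in\mathbb{F}$. We need two consequences.

(A) {\em On $\mathbb{F}[w,\tilde w]$ define $\Theta w=\tilde w$ and $\Theta\tilde w=\lambda^2r^2w+S$. Then no nonconstant polynomial $P$ divides $\Theta P$.} Otherwise $\Theta P=cP$ with $c\in\mathbb{F}$, since $\Theta$ does not raise the degree. The top homogeneous part of $P$ obeys this equation with $S=0$, and so each of its linear factors divides its own derivative. This is false for the factor $w$. For a factor $\tilde w-\rho w$, it says that the algebraic element $\rho$ solves (\ref{Ric}).

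(B) {\em If $(\Theta^2-\lambda^2r^2)H=S$, then either $H\in\mathbb{F}$, or $H$ and $\Theta H$ are algebraically independent over $\mathbb{F}$. For $S=0$ and $H\neq0$ they are independent.} If the transcendence degree were one, the ideal of relations would be generated by a single $P$ dividing $\Theta P$, contrary to (A). If it is zero, $H$ is algebraic. The homogeneous equation has no nonzero algebraic solution, because its logarithmic derivative would solve (\ref{Ric}). Hence all conjugates of $H$ coincide and $H\in\mathbb{F}$, with $H=0$ if $S=0$.

From now on $y$ and $z$ also denote their tails, so that $\Theta y=z$ and $\Theta z=r^2y$. By (B) with $\mathbb{F}=\C(r)$ and $\lambda=1$, they are algebraically independent. This proves the second part of (I). We put
\be
\K=\C(r)(y,z), \qquad \Theta=r\pa_r+z\pa_y+r^2y\pa_z \quad\mbox{on } \K .
\ee
For $m\neq1$, (B) applies with $\mathbb{F}=\K$ and $\lambda=m$. It settles case (a), and in case (b) it only remains to show that (\ref{Heq}) has no solution in $\K$. For this we need one more observation.

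(C) {\em Let $S_k\in\C[r^2][y,z]$ be homogeneous of degree $k$ in $y,z$. If (\ref{Heq}), or the equation $\Theta H=S_k$, has a solution in $\K$, then it has one in $\C[r^2][y,z]$ which is homogeneous of degree $k$.} By (A), each application of $\Theta$ raises the order of a pole along an irreducible polynomial in $y,z$. The same is true for a pole at $r=r_0\ne0$. So neither kind of pole can occur. A lowest term $r^jH_j$ with $j<0$ would be annihilated by a power of $j+z\pa_y$, which is invertible because $z\pa_y$ is nilpotent. Thus $H$ is a polynomial. Its part which is even in $r$ and of degree $k$ in $y,z$ is again a solution.

\subsection{Unequal masses}

For $m<2$ and $m\ne1$ we take $\Gamma=0$. By (\ref{qH}) we are in case (a), and (I) follows.

For $m\geq2$ we set $z=rv$ and write a polynomial solution of (\ref{Heq}) as $H=\sum_{j\le d}r^jP_j(y,v)$ with $P_d\neq0$. In these variables
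\be
\Theta=r\pa_r-N+r{\cal D}, \qquad N=v\pa_v , \qquad {\cal D}=v\pa_y+y\pa_v .
\ee
The coefficients of $r^{d+2}$ and $r^{d+1}$ in $(\Theta^2-m^2r^2)H$ are
\be \label{top}
({\cal D}^2-m^2)P_d , \qquad ({\cal D}^2-m^2)P_{d-1}+\left[(2d+1){\cal D}-N{\cal D}-{\cal D}N\right]P_d .
\ee
On forms of degree $k$ we use the basis $e_j=(y+v)^j(y-v)^{k-j}$, in which
\be
{\cal D}e_j=(2j-k)e_j , \qquad Ne_j=\tfrac k2e_j-\tfrac j2e_{j-1}-\tfrac{k-j}2e_{j+1}.
\ee

For $m>2$ we take $\Gamma=0$, so that $k=2$ and $S_2=z^2=r^2v^2$. The operator ${\cal D}^2-m^2$ is invertible on quadratic forms, so (\ref{top}) forces $d=0$, i.e., $H=\alpha y^2$. But
\be
(\Theta^2-m^2r^2)y^2=2z^2+(2-m^2)r^2y^2
\ee
is not proportional to $z^2$. Hence there is no solution in $\K$, and (I) follows.

For $m=2$ the equation with source $z^2$ does have the solution $\frac12y(y+z)$, and we have to go one order further. We take $\Gamma=\frac12y(y+z)$ and write $V'(1+g)=4g+\kappa g^2+\ldots$. The quadratic part of $S$ now vanishes, and (\ref{Sdef}) gives
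\begin{align}
S_4&=z^2\Gamma+\kappa r^2\Gamma^2-\Theta(2\Gamma z\pa_y\Gamma)-2\Gamma z\pa_y\Theta\Gamma \nonumber\\
&=-\tfrac12\left(7y^2z^2+7yz^3+z^4\right)
+r^2\left[\left(\tfrac\kappa4-1\right)y^4+\left(\tfrac\kappa2-4\right)y^3z+\left(\tfrac\kappa4-\tfrac52\right)y^2z^2\right].
\end{align}
After setting $z=rv$ this has degree four in $r$. If $d\ge4$, both expressions in (\ref{top}) must therefore vanish. The first gives $P_d=c_1e_1+c_3e_3$. The $e_1$ and $e_3$ components of the second are then $-2(2d-3)c_1$ and $2(2d-3)c_3$, so $P_d=0$. We conclude that $d\le3$, i.e.,
\be
H=\alpha_1y^4+\alpha_2y^3z+\alpha_3y^2z^2+\alpha_4yz^3+\alpha_5r^2y^4+\alpha_6r^2y^3z .
\ee
The operator $\Theta^2-4r^2$ acts on these monomials as
\begin{align}
y^4&\mapsto12y^2z^2 , \nonumber\\
y^3z&\mapsto6yz^3+r^2(2y^4+6y^3z), \nonumber\\
y^2z^2&\mapsto2z^4+r^2(4y^3z+8y^2z^2)+2r^4y^4 , \nonumber\\
yz^3&\mapsto r^2(6y^2z^2+6yz^3)+6r^4y^3z , \nonumber\\
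r^2y^4&\mapsto r^2(4y^4+16y^3z+12y^2z^2), \nonumber\\
r^2y^3z&\mapsto r^2(4y^3z+12y^2z^2+6yz^3)+r^4(6y^4+6y^3z).
\end{align}
The $r^0$ terms of (\ref{Heq}) give $\alpha_1=-\frac7{24}$, $\alpha_2=-\frac7{12}$ and $\alpha_3=-\frac14$. The $r^4$ terms give $\alpha_6=-\alpha_4=\frac1{12}$, and the $r^2y^4$ term gives $\alpha_5=\frac\kappa{16}+\frac1{24}$. The $r^2y^3z$ term then requires $\kappa=-1$, whereas the $r^2y^2z^2$ term requires $\kappa=-3$. So there is no solution in $\K$ for any potential, and (I) holds for $m=2$.

\subsection{Equal masses}

Let $m=1$ and $c=q_H/q>0$. We take $\Gamma=\psi(y)-1$, where $\psi$ is the local analytic solution of
\be
U=\psi^2\psi' , \qquad U'=1/\psi , \qquad \psi(0)=1, \qquad \psi'(0)=-c .
\ee
It has the first integral $U^2=\psi^2+c^2-1$. By the choice of $c$ we have $u\in E(1+)$, which excludes case (a). Further, (\ref{Sdef}) gives
\be
S=r^2\sigma(y), \qquad \sigma=V'(\psi)-yU=O(y^2).
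\ee

Suppose that $\sigma\equiv0$. Iterating (V) shows that $u$ and $\Theta u$ decay faster than any exponential. By Gronwall's inequality for the linear equation (\ref{ueq}), $u=0$ for large $r$. Hence $f=\psi(y)$ and $\Theta f=Uz$, so that
\be
(rf')^2=a^2(f^2+c^2-1).
\ee
Both sides are analytic for $r>0$, so this holds down to $r\to0$, where it gives $c=1$. Then $U=-\psi$ and $\psi^2=1-2y$, and $\sigma\equiv0$ becomes $V'(\psi)=-\frac12\psi(1-\psi^2)$. This means that $V=V_c$.

For $V\ne V_c$ we therefore have case (b) with $S_k=\sigma_kr^2y^k$, $\sigma_k\ne0$ and $k\ge2$. Statement (B) is not available over $\K$, because $z/y$ solves (\ref{Ric}) for $\lambda=1$. Instead we introduce
\be
J=y\,\Theta H-zH , \qquad W=H/y , \qquad\mbox{so that}\qquad \Theta J=\sigma_kr^2y^{k+1}, \qquad \Theta W=J/y^2 .
\ee
We have to show that $J$ and $W$ are algebraically independent over $\K$.

First, $r^2y^{k+1}$ has no primitive in $\K$. Otherwise, by (C), it has a homogeneous polynomial primitive $Q$. The $r^0$ term of $Q$ is annihilated by $z\pa_y$ and is thus a multiple of $z^{k+1}$. Substitute $y=K_0+\tau I_0$ and $z=\Theta y$, and let $Q_1(r)$ be the coefficient of $\tau$ in $Q$. It tends to zero as $r\to0$, and also as $r\to\infty$ because $k\ge2$. But $\Theta Q_1=(k+1)r^2I_0K_0^k>0$, a contradiction.

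If a primitive of an element of a differential field is algebraic over this field, its normalized trace is a primitive lying in the field. Hence $J$ is transcendental over $\K$. If $W$ were algebraic over $\K(J)$, there would be a $W_1\in\K(J)$ with $\Theta W_1=J/y^2$. For a monic nonconstant $P\in\K[J]$, the derivative $\Theta P$ has lower degree, and it is nonzero because $\Theta J$ has no primitive in $\K$. So $\Theta$ raises the order of every pole in $J$, and $W_1=\sum_i\beta_iJ^i$ is a polynomial. Comparing powers of $J$ gives
\be
\Theta\beta_i+(i+1)\beta_{i+1}\Theta J=\delta_{i1}\,y^{-2}.
\ee
If the degree of $W_1$ were three or more, its leading coefficient would be constant and the next one would provide a primitive of $\Theta J$ in $\K$. Thus the degree is at most two, $\beta_2$ is constant, and
\be
\Theta\beta_1=y^{-2}-2\beta_2\sigma_kr^2y^{k+1}.
\ee
By (A), $y\beta_1$ is a polynomial in $y,z$. Since $\Theta$ preserves the degree of homogeneity in $y,z$, the left side has no component of degree $-2$, while the right side has one. This contradiction completes the proof of (I).

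\section{Global twins}

We now turn to the global strings considered in \cite{trodden}. The gauge field is absent, and after a rescaling the standard theory is $\cL_s=X-\frac14(1-|\phi|^2)^2$. The vortex obeys the first of Eqs. (\ref{NOeq}) with $a\equiv n$, and it exists for all $n\geq1$ \cite{Herve}. We shall show that {\em an admissible $U(1)$ invariant Lagrangian is a twin for a global vortex if and only if (\ref{twin}) holds with $\Sigma=\Sigma_0$, or equivalently if it has the form (\ref{general}).} In particular, (\ref{simple}) provides twins of the global string, whereas no analytic $\cL(|\phi|^2,X)$ other than $\cL_s$ is a twin.

The derivation of Section II applies unchanged once (I) is replaced by the following statement.

{\em (I$'$) A convergent power series in $\xi=1/r$, $g=f-1$ and $p=f'$ which vanishes along the vortex for large $r$ is zero.}

With $h=1-f$, the profile equation reads
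\be
2h=h^2+\frac{n^2}{r^2}+\frac{\nabla^2h}{1-h}.
\ee
It has a unique formal solution $h=\sum_{k\ge1}h_kr^{-2k}$. As $\nabla^2r^{-2k}=4k^2r^{-2k-2}$, all $h_k$ are positive and $h_{k+1}\ge2k^2h_k$. The series therefore diverges. It is nevertheless asymptotic to the vortex. Indeed, the difference $\Delta$ between $h$ and the sum of the first $L$ terms tends to zero and obeys $\nabla^2\Delta-(2+o(1))\Delta=O(r^{-2L-2})$. The maximum principle gives $\Delta=O(r^{-2L-2})$, and the equation gives the same bound for $\Delta'$. Let $\hat g(\xi)$ and $\hat p(\xi)$ be the resulting series for $g$ and $p$. The first is even and the second is odd.

Let ${\cal I}$ be the prime ideal of convergent complex power series which vanish on the formal curve $(\xi,\hat g,\hat p)$. We have to show that ${\cal I}=0$. (For related results on divergent solutions see \cite{RSS}.) The ideal does not contain $\xi$. It is invariant under $(\xi,g,p)\to(-\xi,g,-p)$ and under the vector field
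\be
\frac d{dr}=-\xi^2\pa_\xi+p\,\pa_g+\left[-\xi p+n^2\xi^2(1+g)+V'(1+g)\right]\pa_p .
\ee
If ${\cal I}$ had height two, $\hat g$ would be a root of a monic polynomial with coefficients convergent in $\xi$. By Puiseux's theorem it would converge, which it does not.

If ${\cal I}$ has height one, it is generated by a single series $P$, and $dP/dr=cP$ with a convergent series $c$. Let $\alpha(\xi)$ and $\beta(\xi)$ be the values of $P_{,g}$ and $P_{,p}$ on the formal curve. They do not both vanish, since otherwise $P_{,\xi}$ would vanish there too and $P$ would divide all its first derivatives. Differentiating $dP/dr=cP$ with respect to $g$ and $p$ gives, on the curve,
\be
-\xi^2\alpha_{,\xi}+\left[n^2\xi^2+V''(1+\hat g)\right]\beta=c\alpha , \qquad
-\xi^2\beta_{,\xi}+\alpha-\xi\beta=c\beta .
\ee
At the lowest order $\xi^j$ present in $\alpha$ or $\beta$, these read $2\beta_j=c(0)\alpha_j$ and $\alpha_j=c(0)\beta_j$. Hence $\alpha_j$ and $\beta_j$ are both nonzero. On the other hand, $P(-\xi,g,-p)=eP(\xi,g,p)$ with an invertible series $e$. This gives $\alpha(-\xi)=e\alpha(\xi)$ and $\beta(-\xi)=-e\beta(\xi)$, so that $(-1)^j=e(0)=-(-1)^j$. This contradiction proves (I$'$).

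The potential entered only through $V''(1)>0$ and the divergence of the series. Some such restriction is needed. For $V=\frac14(1-f^2)^2+\frac12(1-f^2)^3$, where $f=1$ is a local minimum, the $n=1$ vortex is $f=r/\sqrt{1+r^2}$. It obeys $2X+(1-f^2)+(1-f^2)^3=0$, and adding the square of this expression to $\cL_s$ gives a twin of K field form.

\section{Self-gravitating twins}

For domain walls the twin conditions are modified by gravity, because the first order equation is modified \cite{bazeia1,AQ}. For strings, the flat space conditions remain sufficient as they stand. We couple $\cL$ minimally to Einstein gravity by evaluating it on the components of $D_\mu\phi$ and $F_{\mu\nu}$ in an orthonormal frame. A straight string has the metric
\be
ds^2=\Omega^2\left(dt^2-(dx^3)^2\right)-\gamma_{ij}dx^idx^j ,
\ee
where $\Omega$, $\gamma_{ij}$ and the matter fields depend only on $x^1,x^2$, and $A_0=A_3=0$. The frame components are then planar data.

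Suppose that these data lie in $\Sigma$ and that (\ref{twin}) holds. By the boost argument of Section II, $\Lambda$ vanishes on the solution together with all its first derivatives, except possibly the one with respect to $F_{03}$. The frame component $F_{03}$ does not change to first order under variations of the frame, and under variations of $A$ it contributes only total derivatives in $t$ and $x^3$. Thus $\Lambda$ contributes neither to the matter equations nor to the Einstein equations.

Rotationally symmetric self-gravitating strings \cite{Garfinkle} have $Z=0$. At critical coupling, the self-gravitating Bogomolny strings and multi-strings \cite{Linet} have their data in $\Sigma_\pm$. Combining this with the necessity of (\ref{twin}), we conclude that {\em an admissible theory which shares one vortex in flat space also shares the rotationally symmetric self-gravitating strings if $V\ne V_c$, and the self-gravitating Bogomolny strings if $V=V_c$.} The fields, the energy-momentum tensor and the metric all coincide, for every value of Newton's constant for which these solutions exist.

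\section{Discussion}

We have extended the algebraic construction of twin-like models from walls to strings, and we have shown that the resulting conditions (\ref{twin}) describe all analytic twins. They cover local vortices with any analytic potential and nonzero Higgs mass, as well as the global vortices of the quartic model. No first order equation is assumed. On the contrary, statement (I) shows that the Bogomolny equations are the only source of analytic relations between $f$, $f'$, $a/r$ and $B$ in this class of gauge models.

The result has two sides. Every vortex of these models has infinitely many twins, and these can be chosen to obey the NEC and to reproduce the fluctuations to any given order. At the same time, a vortex carries far more information about its Lagrangian than a kink does. A single non-critical vortex and its energy density determine an analytic $\cL(|\phi|^2,X,Y)$ completely. For the quartic global string, the corresponding statement excludes all analytic DBI type models built from $|\phi|^2$ and $X$, in agreement with the unsuccessful search of \cite{trodden}.

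Analyticity cannot be dropped from the classification, since a smooth term supported away from the data of a vortex trivially gives a twin. We have not considered Lagrangians with second derivatives, the hyperbolicity of the twins far from the vortex, or their supersymmetric extensions, and with gravity we have only shown that (\ref{twin}) is sufficient. A natural next case is the 't Hooft--Polyakov monopole away from the Bogomolny limit. Its asymptotics combines the power law behaviour of Section IV with the exponential behaviour of Section III, so both methods are likely to be needed.

\end{document}
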